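# The Born rule can forbid any number of relevant operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishimori self-tuning lets one measurement parameter reach a critical point with two relevant operators. We show that one parameter can suffice for any number of them. More generally, for every $n\ge1$ and $m\ge 2n$ we construct a transition with $m$ relevant operators, of which the Born rule allows $n$. We also find monitored systems in $3+1$ dimensions with arbitrarily many relevant operators and no tuning.

---

A critical point with $m$ relevant operators ordinarily costs $m$ tunings. Transitions driven by decoherence or measurement [1,2] can be cheaper, because the Born rule confines the associated random model to its Nishimori line [3]. McGreevy and Grover [4] proposed this as a way around naturalness. Their mechanism saves one tuning: of the $m=2$ relevant operators at the Ising Nishimori point [5], only $n=1$ lies along the line. They asked which operators the Born rule forbids in general, and whether other pairs $(n,m)$ occur.

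Several related problems have since been studied. Inference with a mismatched Ising model explores the same two directions [6]. Measuring a critical Ising model gives "higher" Nishimori points [7–10], reached by tuning both the temperature and the measurement strength. Non-Abelian Nishimori lines are known as group synchronization [11,12], and their field theory was raised as a problem in [7]. We know of no earlier demonstration that the saving $m-n$ can be unbounded at fixed $n$.

In this Letter we obtain three results.

1. *For every $n\ge1$ and $m\ge2n$, there is a local measurement of a product state whose critical point has exactly $m$ relevant operators, $n$ of them allowed by the Born rule.* This holds for $d>6$, and at interacting fixed points in $d=6-\epsilon$. Among Gaussian symmetry-breaking transitions of overlap fields, no other pair occurs.
2. *In $d=2$ and $3$, one error rate reaches a point with at least $2D$ relevant directions, for any $D$.* This follows from an exact reduction to the Ising case.
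3. *In $3+1$ dimensions, $(n,m)=(0,k)$ occurs for every $k\ge1$.* The forbidden operators are spatially uniform and carry no symmetry quantum numbers.

The lattice identities below are exact. The operator counts use the replica renormalization group (RG), at or near free fixed points.

**Reminder about the Born manifold.** Put a variable $U_x$ in a compact group $G$ on each site of a finite lattice, and start in the product of uniform superpositions. An observer applies diagonal Kraus operators $\mathcal K_Y(U)$ whose moduli are invariant under $U_x\to U_xh$, $h\in G$. The record $Y$ occurs with probability $Z(Y)=\int dU\,|\mathcal K_Y|^2$. It leaves a state with diagonal distribution $\pi_Y=|\mathcal K_Y|^2/Z(Y)$.

To obtain a random-bond model, draw a reference configuration $U^0$ from $\pi_Y$ and write $U_x=U^0_xu_x$. This is Nishimori's gauge transformation [3,13]. We call the resulting distribution $\pi$ of $u$ a *sample*. Every sample has the exact symmetry $u_x\to u_xh$.

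For a configuration $v$, let $\pi^v$ be the distribution of $v_x^{-1}u_x$. If $v$ is drawn from $\pi$, then $U^0v$ is just another draw from $\pi_Y$. Therefore

$$
\pi^v \text{ and } \pi \text{ have the same law when } v\sim\pi. \tag{1}
$$

The ensembles obeying (1) form the *Born manifold*. With $R\to0$ replicas $u_1,\dots,u_R$ and a reference replica $u_0=1$, Eq. (1) is the familiar enlargement of $S_R$ to $S_{R+1}$ [5,7].

An effective field theorist who does not know about the observer would allow every local ensemble in which each sample is $G$-symmetric and the lattice symmetries hold on average. We let $m$ count the relevant operators in this space, omitting the identity and redundant operators. We let $n$ count those along the Born manifold.

We may also give the theorist an extra average symmetry, $u_x\to hu_xh^{-1}$ for $h$ in a subgroup $H\subset G$. The default is $H=\{1\}$.

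**The Born rule makes a flavor symmetry.** Write $\langle\cdot\rangle$ for the average in a sample, $\mathbb E$ for the ensemble average, and $B\cdot C=\operatorname{tr}B^TC$. We claim that *every Born ensemble is invariant under conjugation by all of $G$*. Moreover, if $V$ is an absolutely irreducible orthogonal representation of dimension $D$, then

$$
\mathbb E\big\langle V(u_xu_y^{-1})\big\rangle=\frac1D\,\mathbb E\big\|\langle V(u_xu_y^{-1})\rangle\big\|^2\;\mathbb 1 . \tag{2}
$$

To prove this, draw $v\sim\pi$. Since $vh$ has the same distribution as $v$, both $\pi^v$ and $\pi^{vh}$ have the law of $\pi$. But $\pi^{vh}$ is the distribution of $h^{-1}v^{-1}u$, and hence also of $h^{-1}(v^{-1}u)h$. This proves the invariance.

Schur's lemma now makes the left side of (2) proportional to $\mathbb 1$. In the sample $\pi^v$, its trace is $V(v_xv_y^{-1})\cdot\langle V(u_xu_y^{-1})\rangle_\pi$. Averaging over $v\sim\pi$ gives (2).

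Each row of $V(u_x)$ is a separate multiplet of the exact symmetry, and no symmetry of a sample relates different rows. Equation (2) says that these $D$ "flavors" are nevertheless unmixed, and that each has the same two-point function as the spin-glass overlap. If one becomes critical, all do, in any dimension.

The identity is a form of the known replica symmetry enhancement. What remains is to count the operators it removes, and to check that no further instability spoils the saving.

**An $O(D)$ cat.** Take $G=O(D)$. Let $K_{xy}$ be the self-convolution of the uniform distribution on a cube of side $\ell$. It is positive semidefinite, with $\sum_yK_{xy}=1$ and $K_{xx}=\ell^{-d}$. For each pair $x<y$, the observer weakly measures $U_xU_y^T$ and obtains

$$
Y_{xy}=\sqrt{\lambda K_{xy}}\;U_xU_y^T+\xi_{xy}, \tag{3}
$$

where $\xi_{xy}$ has independent standard Gaussian entries. This is a matrix version of Nishimori's cat [2], with the single parameter $\lambda$.

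The noise is invariant under left and right rotations. The gauge transformation therefore gives the member $A=\lambda\mathbb 1$ of the family

$$
\pi(u)\propto\exp\sum_{x<y}J_{xy}\cdot u_xu_y^T,\qquad J_{xy}=K_{xy}A+\sqrt{\lambda K_{xy}}\;\xi_{xy}. \tag{4}
$$

For every symmetric matrix $A$, Eq. (4) is a magnet with independent random bonds and exact $O(D)$ symmetry.

Define the overlaps $Q_{ab}=u_a^Tu_b$. Up to a constant, averaging $R$ replicas over $\xi$ gives the weight

$$
\exp\frac12\sum_{x,y}K_{xy}\Big[\sum_{a\ge1}Q_{0a}(x)\cdot AQ_{0a}(y)+\lambda\sum_{1\le a<b}Q_{ab}(x)\cdot Q_{ab}(y)\Big].
$$

For $A$ near $\lambda\mathbb 1$, decouple with matrix fields $\Phi_{ab}=\Phi_{ba}^T$. Using $\int du\,u_{ij}u_{kl}=\delta_{ik}\delta_{jl}/D$, the single-site integral is

$$
\log\int du\;e^{\sum_{a<b}\Phi_{ab}\cdot Q_{ab}}=\frac1{2D}\sum_{a<b}\|\Phi_{ab}\|^2+\frac1{D^2}\sum_{a<b<c}\operatorname{tr}\Phi_{ab}\Phi_{bc}\Phi_{ca}+O(\Phi^4).
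$$

After normalizing the gradient terms, the Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\frac12\sum_{0\le a<b}\|\nabla\Phi_{ab}\|^2+\frac12\sum_{a\ge1}\Phi_{0a}\cdot M\Phi_{0a}+\frac r2\sum_{1\le a<b}\|\Phi_{ab}\|^2\\
&-\sum_{1\le a<b}\operatorname{tr}\Phi_{a0}W\Phi_{0b}\Phi_{ba}-g\sum_{1\le a<b<c}\operatorname{tr}\Phi_{ab}\Phi_{bc}\Phi_{ca}.
\end{aligned}\tag{5}
$$

Here $M$ and $W$ are symmetric matrices commuting with $H$. The Born manifold is $M=r\mathbb 1$, $W=g\mathbb 1$.

To first order near the critical point, the bare masses are $M\propto A^{-1}-\mathbb 1/D$ and $r\propto\lambda^{-1}-1/D$. The microscopic couplings $(A,\lambda)$ thus vary all the masses independently, and the Born line passes through their common zero.

Equation (5) is the most general Lagrangian through cubic order. Since $-\mathbb 1\in O(D)$, every replica $a\ge1$ must occur an even number of times in each term. Viewing $\Phi_{ab}$ as an edge between $a$ and $b$, the only possibilities are a doubled edge and a triangle. The $O(D)$ symmetry then fixes every contraction except that of replica $0$. Changes of the gradient terms are removed by linear field redefinitions.

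**Counting above six dimensions.** For $d>6$ the fixed point is Gaussian. The masses have RG eigenvalue $2$ and all interactions are irrelevant. Hence

$$
n=1,\qquad m=1+\dim\,(\mathrm{Sym}^2\mathbb R^D)^H . \tag{6}
$$

With no extra symmetry, $m=1+D(D+1)/2$. If $H$ is the group of diagonal sign matrices, $m=1+D$, which takes every value $m\ge2$.

For general $n$, take $G=O(D)\times O(1)^{n-1}$, with one measurement strength per factor and $H$ the diagonal sign matrices. The parity argument applies to each factor separately. A term through cubic order cannot contain exactly one field from a factor, so it cannot couple two factors. The counts add, giving

$$
m=(1+D)+2(n-1).
$$

Choosing $D=m-2n+1$ realizes every pair with $m\ge2n$.

For the converse, consider any Gaussian transition in $d>6$ whose critical fields are overlaps $\Phi_{ab}$ in a representation $\mathcal Q$ of $G\times G$. Assume that it is symmetry breaking, meaning that $\mathcal Q$ has no nonzero vector invariant under either factor.

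A linear term, or a quadratic term involving two different pairs, contains some replica $a\ge1$ exactly once and is forbidden. The relevant operators are therefore of two kinds:

- Quadratic forms in $\Phi_{ab}$ with $a,b\ge1$, invariant under $G\times G$ and under exchange of $a$ and $b$.
- Quadratic forms in $\Phi_{0a}$, invariant under $H\times G$.

The symmetry $S_{R+1}$ sets the second form equal to the first. Consequently

$$
n=\dim(\mathrm{Sym}^2\mathcal Q)^{(G\times G)\rtimes\mathbb Z_2},\qquad m=n+\dim(\mathrm{Sym}^2\mathcal Q)^{H\times G}\ \ge\ 2n . \tag{7}
$$

This identifies the forbidden operators for the whole class.

**Counting below six dimensions.** In $d=6-\epsilon$, some of the cubic couplings could become relevant, so we must compute their flow.

For real scalars with cubic tensor $t_{IJK}$, rescaled by $(4\pi)^{3/2}$, and mass matrix $\mu$, the one-loop equations are [14]

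$$
\begin{aligned}
\gamma_{IJ}&=\tfrac1{12}t_{IKL}t_{JKL},\\
\beta_{IJK}&=-\tfrac\epsilon2t_{IJK}-t_{ILP}t_{JPS}t_{KSL}+(\gamma_{IL}t_{LJK}+\text{2 perms}),\\
\dot\mu_{IJ}&=(2\mu-\gamma\mu-\mu\gamma)_{IJ}+t_{IKL}\mu_{KP}t_{JPL}.
\end{aligned}
$$

A dot denotes flow toward the infrared, so $\dot t=-\beta$.

The self-energy of $\Phi_{ab}$ contains one sum over a third replica and one closed index loop. For $a,b\ge1$ this gives

$$
\gamma_{0a}=\tfrac16(R-1)DW^2,\qquad\gamma_{ab}=\tfrac16\big[\operatorname{tr}W^2+(R-2)Dg^2\big].
$$

There are two kinds of triangle correction to a vertex $(abc)$. In the first, the internal lines are $(ae),(be),(ce)$ for a fourth replica $e$, whose index forms a closed loop. In the second, they are $(ab),(bc),(ca)$ and there is no closed loop. The contraction $ttt$ is therefore

$$
(R-2)DgW^2+W^3\quad\text{for }W,\qquad \operatorname{tr}W^3+(R-3)Dg^3+g^3\quad\text{for }g .
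$$

At $R=0$ we obtain

$$
\begin{aligned}
\beta_W&=-\tfrac\epsilon2W+2DgW^2-\big(1+\tfrac D3\big)W^3+\tfrac16\big(\operatorname{tr}W^2-2Dg^2\big)W,\\
\beta_g&=-\tfrac\epsilon2g-\operatorname{tr}W^3+(2D-1)g^3+\tfrac12\,g\operatorname{tr}W^2 .
\end{aligned}\tag{8}
$$

On the Born manifold both reduce to $-\frac\epsilon2g+\frac12(3D-2)g^3$. There is thus a real fixed point for every $D$:

$$
W_*=g_*\mathbb 1,\qquad g_*^2=\frac{\epsilon}{3D-2}.
$$

For perturbations $\delta W=w\mathbb 1$ and $\delta g$, the Jacobian of (8) is

$$
g_*^2\begin{pmatrix}\frac53D-2&\frac43D\\[2pt]-2D&5D-2\end{pmatrix},
$$

with eigenvalues $\epsilon$ and $(\frac{11}3D-2)g_*^2$. A traceless $\delta W$, which exists only for $D\ge2$, has eigenvalue $(\frac43D-2)g_*^2$. All these numbers are positive. *Every cubic perturbation is irrelevant, on or off the Born manifold.*

For the masses, the bubble $t\mu t$ equals $(R-1)Dg_*^2(M+r\mathbb 1)$ on $\Phi_{0a}$, and $2g_*^2[\operatorname{tr}M+(R-2)Dr]$ on $\Phi_{ab}$. Set $\kappa=Dg_*^2=D\epsilon/(3D-2)$, so that $\gamma=-\kappa/6$. Then

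$$
\dot M=\big(2+\tfrac\kappa3\big)M-\kappa(M+r\mathbb 1),\qquad
\dot r=\big(2+\tfrac\kappa3\big)r+\tfrac{2\kappa}D\operatorname{tr}M-4\kappa r .
$$

The complete relevant spectrum, through order $\epsilon$ and for $H=\{1\}$, is:

| Direction $(M,r)$ | RG eigenvalue | Multiplicity | Born rule |
|---|---|---|---|
| $(\mathbb 1,1)$ | $y_1=2-5\kappa/3$ | $1$ | allowed |
| $(\mathbb 1,2)$ | $y_2=2-8\kappa/3$ | $1$ | forbidden |
| (traceless, $0$) | $y_3=2-2\kappa/3$ | $D(D+1)/2-1$ | forbidden |

For general $H$ we keep the $H$-invariant directions. Thus (6), and the construction of all pairs $m\ge2n$, survive in $6-\epsilon$ dimensions. The new forbidden operators are the *most* relevant ones.

There are two checks. At $D=1$ we recover the Ising Nishimori exponents $\eta=-\epsilon/3$, $y_1=2-5\epsilon/3$ and $y_2=2-8\epsilon/3$ [5]. Setting instead $R=-1$ and $W=g\mathbb 1$ in the index sums gives $\eta=-D\epsilon/[3(2D-1)]$, the vector spin-glass result [15].

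**No first-order transition intervenes.** At large $\ell$ the flow of (3) begins at weak coupling. We should still exclude a jump to large overlap before the masses vanish at $\lambda=D$. For this auxiliary check we use the second-moment method of [16].

Let $\varphi(B)=\log\int_{O(D)}du\,e^{B\cdot u}$. We need the inequality

$$
\varphi(B)<\|B\|^2/2D\qquad(B\ne0). \tag{9}
$$

Suppose it fails. The ratio $2\varphi/\|B\|^2$ tends to $1/D$ at the origin and to $0$ at infinity. It therefore attains a maximum $c\ge1/D$ at some $B\neq0$, which we may take diagonal with entries $b_i\ge0$. In the measure proportional to $e^{B\cdot u}du$, stationarity gives $\langle u\rangle=cB$.

First let $B=b\mathbb 1$. The moment $\int du\,(\operatorname{tr}u)^{2j}$ counts the $O(D)$ invariants of $2j$ vectors. These are spanned by pairings, so the moment is at most $(2j-1)!!$. The inequality is strict for large $j$, because $\operatorname{tr}u$ is bounded. Hence $\varphi<b^2/2$, a contradiction.

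Otherwise, let $P$ project onto the $p<D$ coordinates where $b_i$ is largest. Put $\alpha=\langle u_{ij}^2\rangle=\langle u_{ji}^2\rangle$ and $\alpha'=\langle u_{ij}u_{ji}\rangle$. Integration by parts along the rotation of rows $i,j$ gives

$$
b_j(\alpha-c)=b_i\alpha',\qquad b_i(\alpha-c)=b_j\alpha' .
$$

So $\alpha=c$ whenever $b_i\ne b_j$. With $X=P-(p/D)\mathbb 1$, it follows that

$$
\langle\operatorname{tr}XuXu^T\rangle=p-p(D-p)c-p^2/D\le0 .
$$

Now expand the weight in powers of $B$. The $j$th term is proportional to

$$
\operatorname{tr}\Big[\big(B^{\otimes j}\otimes|X\rangle\langle X|\big)\int du\,u^{\otimes(j+2)}\Big].
$$

This is the trace of a product of positive semidefinite operators, so it is nonnegative. By Schur orthogonality, the $j=2$ term is a positive multiple of $\operatorname{tr}BXBX>0$. This contradiction proves (9).

Let $F(\lambda)$ be the relative entropy per site between the record (3) and pure noise, on a large torus. Let $q(\lambda)=\sum_{y\ne x}K_{xy}\,\mathbb E\|\langle u_xu_y^T\rangle\|^2$. For a Gaussian channel, $F'=q/4$ and $q$ is nondecreasing [17].

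With $N_s$ sites, Jensen's inequality and a Gaussian decoupling give

$$
e^{N_sF}\le\int du\;e^{\lambda\sum_{x<y}K_{xy}u_x\cdot u_y}\le\mathbb E_B\,e^{\sum_x\varphi(B_x)},
$$

where each matrix entry of $B$ has spatial covariance $\lambda K$. Define $C(\lambda')=\sup_B[\varphi(B)-\|B\|^2/2\lambda']$. For $\lambda'>\lambda$, using $0\le K\le1$ as an operator, the Gaussian integral yields

$$
F(\lambda)\le C(\lambda')+\frac{D^2\lambda}{2(\lambda'-\lambda)}\,\ell^{-d}.
$$

By (9), the maximizer defining $C(D+\delta)$ tends to zero as $\delta\downarrow0$, so $C(D+\delta)=o(\delta)$. Since $q(D+\delta)\le4F(D+2\delta)/\delta$, choosing $\lambda'=D+3\delta$ gives

$$
\lim_{\delta\downarrow0}\ \limsup_{\ell\to\infty}\ q(D+\delta)=0 .
$$

At large range, no finite jump occurs before or at the critical point. This completes the first result.

**Two and three dimensions.** A finite group gives an example that needs no expansion. Let $G$ consist of the matrices $\operatorname{diag}(\sigma)S^t$, where $\sigma\in\{\pm1\}^D$ and $S$ is the cyclic shift. On each nearest-neighbor bond, the observer learns which entries of $U_xU_y^T$ are nonzero. The sign of each such entry is read with independent error probability $p$.

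After the gauge transformation, $u_xu_y^T$ must be diagonal. Thus $u_x=\operatorname{diag}(\sigma_x)S^t$, with $t$ independent of $x$. The transformation only permutes the independent errors on each bond, so

$$
\pi\propto\prod_{j=1}^D\exp\Big(\frac1{T}\sum_{\langle xy\rangle}\tau^j_{xy}\sigma^j_x\sigma^j_y\Big),\qquad\tanh(1/T)=1-2p ,
$$

where the signs $\tau^j_{xy}$ are independent and negative with probability $p$.

Now give each factor its own parameters $(p_j,T_j)$. Every sample keeps the exact symmetry $G$, because its weight depends only on $u_xu_y^T$. The Ising Nishimori point has two relevant eigenvalues, approximately $(0.66,0.25)$ in $d=2$ and $(1.02,0.61)$ in $d=3$ [18]. Our family therefore has $2D$ relevant directions.

Conjugation by $S$ cycles the factors. The flavor symmetry proved above then forces all $(p_j,T_j)$ to agree, and Nishimori's relation fixes $T$. One parameter remains, which is the second result. Unlike the $O(D)$ fixed point, this one factorizes, with the cyclic part of $G$ spontaneously broken.

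**No tuning at all.** The traceless masses above are neutral under the symmetry of each sample, but charged under the average symmetry that the Born rule creates. Repeated observation in time can forbid arbitrarily many operators that are neutral under both.

Take $k$ layers of qubits on $\mathbb Z^3$, initially maximally mixed. Neighbors in each layer are swapped at unit rate, so the $Z$ eigenvalues perform a symmetric exclusion process. At rate $\Gamma$ on each bond, the observer weakly measures $f=Z_xZ_{x'}$. The outcome $\zeta=\pm1$ has probability $(1+\zeta\theta f)/2$.

The conditional ensemble of histories is the unobserved one, reweighted by $\prod(1+\zeta\theta f)$. In each layer it conserves the magnetization and is invariant under a global flip.

We use the hydrodynamic replica formalism of [7,19]. Without measurement, each layer of each replica has the Gaussian action

$$
\int d^3x\,dt\,\big[\tilde\rho(\partial_t-\nabla^2)\rho-(\nabla\tilde\rho)^2\big],
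$$

where $\rho$ is the magnetization density. Both fields have dimension $3/2$, and $d^3x\,dt$ has dimension $-5$.

The flip symmetry requires an even number of fields from each layer and replica. Conservation requires $\tilde\rho$ to be differentiated, and cubic symmetry excludes a single spatial derivative. The allowed operators are then as follows.

- The operator $\rho^2$ has dimension $3$ and is relevant.
- Other quadratic operators have dimension at least $5$. The marginal ones only change coefficients of the Gaussian fixed point.
- Operators with four or more fields have dimension at least $6$ and are irrelevant. These include all couplings between layers or replicas.

The conditional action therefore has exactly $k$ relevant terms,¹

$$
\sum_{i=1}^k s_i\int d^3x\,dt\sum_{a\ge1}\rho_{i,a}^2,\qquad y=2 . \tag{10}
$$

The Born rule removes all of them. With $N=R+1$ replicas, a measurement inserts

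$$
\frac12\sum_{\zeta}\prod_{a=0}^{R}(1+\zeta\theta f_a)=1+\theta^2\sum_{a<b}f_af_b+\cdots .
$$

There is no single-replica term, because the outcome probabilities sum to one. The same holds for any local measurement.

Consider a diagram whose external legs all lie in one replica. If it contains a measurement vertex, it contains a sum over at least one other replica, and hence a factor $N-1$. It vanishes at $N=1$. This is the absence of feedback noted in [7], and it gives $s_i=0$ to all orders.

An exact identity confirms the cancellation. Averaging a conditional correlator over Born-distributed records returns the unobserved correlator. The equal-time structure factor is therefore $\mathcal S(\mathbf p)=1$. In contrast, (10) would give

$$
\mathcal S(\mathbf p)=\int\frac{d\omega}{2\pi}\,\frac{2p^2}{\omega^2+p^4+4sp^2}=\frac{|\mathbf p|}{\sqrt{p^2+4s}} . \tag{11}
$$

Sufficiently weak symmetric measurements thus flow to the Gaussian fixed point without tuning, and $n=0$.

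To see that all $k$ operators appear off the Born manifold, keep the distribution of records but use the weights $1+\zeta(b_i+\theta f)$ in layer $i$. This is a detector calibration error, of the kind studied in teacher–student problems [6,20]. It preserves every symmetry used above.

The term of the log-weight linear in $\theta$ averages to $-\theta b_if/(1-b_i^2)$. In local equilibrium $f$ becomes $\rho^2$, and there are three bonds per site. Hence

$$
s_i=\frac{3\Gamma\theta\,b_i}{1-b_i^2}+O(\theta^2). \tag{12}
$$

The $b_i$ generate $k$ independent relevant directions, which establishes the third result.

**What an inhabitant could observe.** At the $O(D)$ transition, an inhabitant would find $D$ multiplets of light scalars with identical masses, and no exact symmetry relating them. For $d>6$, holding every correlation length above $L$ ordinarily requires a fraction of order $L^{-2m}$ of coupling space. On the Born line the fraction is of order $L^{-2}$.

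In $6-\epsilon$ dimensions, a small flavor-violating departure from the Born rule has crossover exponent $y_3/y_1=1+\kappa/2+O(\epsilon^2)$. It is therefore amplified faster than a detuning of the measurement strength.

In the exclusion process, the tilt by $f$ is an XXZ anisotropy of the Heisenberg ferromagnet that generates the dynamics. Such tilts produce hyperuniformity for one sign and phase separation for the other [21]. The Born rule holds each layer on the boundary between them. By (11) and (12), a small error $b$ becomes visible at a length of order $|\Gamma\theta b|^{-1/2}$.

**Discussion.** The Born rule forbids operators in two ways. Exchangeability with the reference configuration turns an exact symmetry into an additional average flavor symmetry. Completeness of the measurement prevents uniform terms from being added to the action. Neither mechanism has a bound on the number of operators it removes.

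The last example also addresses two reservations in [4]. The forbidden couplings need not involve spatial disorder, and the observer need not choose a special rate.

Some limits remain. The RG statements are perturbative, and we have not determined whether the interacting $O(D)$ fixed points persist to $d=4$. The bound $m\ge2n$ applies to the class in (7), and other transitions may realize $n<m<2n$. The untuned fixed point has dynamical exponent $2$, so it is not Lorentz invariant. We have not constructed the Standard Model by either mechanism.

¹ We count terms in the conditional action, keeping the unobserved dynamics a Markov process. A term $\rho_{i,0}^2$ in the reference replica would amount to post-selecting that dynamics. Counting such terms too would double $m$.
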